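\documentclass[twocolumn,showpacs,preprintnumbers,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Exact fluidization threshold of a network of wet grains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the acceleration at which vertical shaking ruptures the
first liquid bridge in a wet granular pile. For vertically moving
grains with constant capillary forces and perfectly inelastic
collisions, the many-body dynamics is solved exactly, for any
three-dimensional contact network and any distribution of masses and
bridge strengths. The pile splits along minimum cuts into rigid blocks
which bounce independently. This gives the threshold of every such
pile up to $\sqrt{1+\pi^2}$ times its static value, and that of a
uniform pile at all frequencies. The empirical factorization of the
threshold is shown to be exact in the static limit. At finite
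frequency it fails, and is replaced by a scaling law with an explicit,
parameter-free function.
\end{abstract}

\maketitle

Anyone who has built a sand castle knows that a little water turns
loose grains into a solid. The strength of this solid is due to the
liquid bridges at the contacts between the grains
\cite{her05,mit06,sch08}. It can be probed by shaking a sample
vertically with amplitude $A$ and frequency $\nu=\omega/2\pi$, and
recording the value of
\[
\Gamma := A\omega^2/g
\]
at which the grains begin to move against each other. While this
fluidization threshold is easy to measure, its calculation is a
non-smooth many-body problem.

Geromichalos, Scheel and Herminghaus \cite{ger03} described their
measurements by the product form
\begin{equation}
\label{product:eq}
\Gamma=\Gamma_0\,[1+f(W)\,h(H)\,p(R)\,q(\nu)]
\end{equation}
with the liquid content $W$, the sample height $H$, the bead radius
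$R$, and $h=1/H+1/H_c$ (see also \cite{fou05}). They obtained $f$ and
the term $1/H$ from a force balance across a horizontal plane, whereas
$H_c$ and $q$ were fitted. Fingerle et al.\ \cite{fin08} later
identified a force-driven and an energy-driven transition in the
shaken pile. Roeller and Herminghaus \cite{roe11} found in simulations
that the solid-fluid transition depends on the driving energy as well,
and estimated it from the maximal forces in a one-dimensional column.
Force balances also predict static yielding \cite{rah09}, and recent
experiments address the cracking of vibrated cohesive beds
\cite{son22,yok26}. We are not aware of an exact result for a
disordered pile at finite frequency.

In this article we consider $N$ rigid grains with arbitrary masses
$m_i$ on an arbitrary, fixed contact network. As in the plane and
column arguments, the grains move only vertically; this restriction is
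partly lifted at the end. The displacement of grain $i$ relative to
the container is $u_i$, and the container itself has $u_0=0$. There
are two kinds of contacts $b=(i,j)$.

At a {\it supporting} contact, $j$ rests on $i$, so that
$u_j-u_i\ge0$. Its bridge pulls with a constant force $F_b\ge0$ and
ruptures when $u_j-u_i$ reaches $\ell_b>0$. This is the minimal
capillary model \cite{her05}. For spheres whose contact normal makes
an angle $\vartheta$ with the vertical, $F_b=F_{cap}\cos\vartheta$ and
$\ell_b=s_c/\cos\vartheta$, with the bridge force $F_{cap}$ and the
rupture distance $s_c$. A {\it lateral} contact, with a neighbor or
with the side wall, represents interlocking. It opposes an offset of
either sign with a constant restoring force $T_b\ge0$ and breaks at
$|u_j-u_i|=\ell_b\le\infty$ \footnote{At zero offset such a contact
carries any force between $-T_b$ and $T_b$, as does a frictional
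contact with a fixed sliding force. The static threshold $\Gamma_1$
found below is thus the same for both. The dynamical results refer to
the restoring force.}. Every grain is linked to the floor by a chain
of supporting contacts, hence $u_i\ge0$.

Until the first rupture, the potential energy is
\[
J(u)=g\sum_i m_iu_i+\sum_{\rm supp}F_b(u_j-u_i)
+\sum_{\rm lat}T_b|u_j-u_i|
\]
with $J=\infty$ if a supporting contact is penetrated. The equations
of motion read
\begin{equation}
\label{motion:eq}
m_i(\ddot u_i+\eta\dot u_i)=m_i\,a(t)-\xi_i,
\quad a(t):=A\omega^2\sin\omega t
\end{equation}
where $\xi_i$ is the total downward force from gravity and from the
contacts. We allow for a drag rate $\eta\ge0$ due to the interstitial
air \cite{kro54}. The hard-core reactions push only, act only at
closed contacts, and do no positive work. Collisions are perfectly
inelastic, as is appropriate for slow impacts of wet surfaces
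\cite{dav02}: the outgoing velocities are the admissible ones closest
to the incoming ones in the metric of the kinetic energy \cite{mor88}.
The pile is at rest in the container at $t=0$. We define the threshold
$\Gamma_c$ as the smallest $\Gamma$ at which some contact breaks.

To state the solution, let $M(S)$ be the mass of a set $S$ of grains,
and $C(S)$ the force needed to lift $S$ alone. Thus $C(S)$ is the
weight of $S$ plus all $F_b$ and $T_b$ on its boundary, and it is
infinite if a grain outside $S$ rests on $S$. Starting from
$S_0=\emptyset$, we set
\begin{equation}
\label{cuts:eq}
g_k:=\min_{S\supsetneq S_{k-1}}
\frac{C(S)-C(S_{k-1})}{M(S)-M(S_{k-1})}
\end{equation}
and take for $S_k$ a minimizer of largest mass, until $S_K$ is the
whole pile. We call $Q_k:=S_k\setminus S_{k-1}$ the $k$-th
{\it block}, and $\Gamma_1:=g_1/g$ the {\it static threshold}.
Finally, let $U(t;G)$ be the height above the vibrating floor of a
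single perfectly inelastic ball \cite{meh90}, which starts from rest
and is subject to the gravity $G$ and the drag $\eta$.

It turns out that for
\begin{equation}
\label{window:eq}
\Gamma<\sqrt{1+\pi^2}\;\Gamma_1\approx3.30\,\Gamma_1
\end{equation}
the only motion of the pile, up to the first rupture, is
\begin{equation}
\label{main:eq}
u_i(t)=U_k(t):=U(t;g_k)\quad\mbox{for all } i\in Q_k .
\end{equation}
If $K=1$, the same holds for all $\Gamma$. In other words, the $N$
coupled grains move as $K$ independent bouncing balls. The exact
decoupling (\ref{main:eq}) is our main result. The range
(\ref{window:eq}) does not shrink with system size or with disorder.

The threshold follows at once. Contacts inside a block are never
stretched. In the range (\ref{window:eq}), a contact between $Q_j$ and
$Q_k$ with $j<k$ is stretched by at most, and at some instant by
exactly,
\begin{equation}
\label{gap:eq}
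\Delta_{jk}=U_j\big(\max\{t_j^{\rm top},t_k^{\rm land}\}\big)
\end{equation}
where $t_j^{\rm top}$ is the time at which $Q_j$ is highest and
$t_k^{\rm land}$ the time at which $Q_k$ lands. The latter is omitted
for the container and for a block which never lifts. Then $\Gamma_c$
is the smallest $\Gamma$ at which one of these offsets reaches its
$\ell_b$. If none does, $\Gamma_c\ge\sqrt{1+\pi^2}\,\Gamma_1$.

For $\eta=0$ there is a closed form. With $\ell$ the smallest $\ell_b$
on the boundary of $S_1$,
\begin{equation}
\label{scaling:eq}
\Gamma_c=\Gamma_1\,\Phi(\Lambda),\qquad
\Lambda:=\omega\sqrt{\frac{\ell}{2g\Gamma_1}}
\end{equation}
where
\begin{equation}
\label{phi:eq}
\sqrt{\Phi^2-1}=\min_{x>0}
\frac{2\Lambda^2+x^2/2+\cos x-1}{x-\sin x}.
\end{equation}
For $K=1$, which includes the uniform piles treated below, this holds
at all frequencies. For any other pile it holds as long as $\Phi$ is
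below both $g_2/g_1$ and $\sqrt{1+\pi^2}$.

Several ingredients are known from other contexts. Construction
(\ref{cuts:eq}) is Fujishige's decomposition of a submodular function
\cite{fuj80,bach13}. A ratio like $g_1$ gives the yield point of a
viscoplastic fluid in a pipe \cite{mos65}. Rigidly moving level sets
occur in the first-order total variation flow \cite{bel02}, and
projections onto ordered configurations describe sticky particles on a
line \cite{bre13}. What we add is that one and the same decomposition
solves the driven inertial problem on any network, through take-off,
flight and impact.

{\it Motion of the blocks:} We prove Eqs.\ (\ref{main:eq}) and
(\ref{gap:eq}) in four steps, the first of which is the standard
static one \cite{fuj80}. Clearly $g_1\ge g$. Furthermore
$g_{k+1}>g_k$, since otherwise $S_{k+1}$ would be a heavier minimizer
than $S_k$ in Eq.\ (\ref{cuts:eq}). Each contact separately satisfies
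\[
C(X)+C(Y)\ge C(X\cup Y)+C(X\cap Y).
\]
For any $S$ with finite $C(S)$ we choose $X=S\cap S_k$ and
$Y=S_{k-1}$, and get from Eq.\ (\ref{cuts:eq})
\[
C(S\cap S_k)-C(S\cap S_{k-1})\ge g_k\,M(S\cap Q_k).
\]
Summing over $k$ gives $C(S)\ge\sum_kg_kM(S\cap Q_k)$, with equality
if $S$ is one of the $S_k$. Since
$J(u)=\int_0^\infty C(\{i:u_i>\zeta\})\,d\zeta$, it follows that
\begin{equation}
\label{static:eq}
J(u)\ge\sum_kg_k\sum_{i\in Q_k}m_iu_i
\end{equation}
for all admissible $u$. Equality holds if all the level sets
$\{i:u_i>\zeta\}$ are among the $S_k$.

Second, we look at a single ball. If $r:=A\omega^2/G>1$, it takes off
at the time $t_G$ at which $a$ rises through $G$. With
$x:=\omega(t-t_G)$ and $\kappa:=\sqrt{r^2-1}$, its flight obeys
\[
\ddot U+\eta\dot U=a-G=G(\cos x+\kappa\sin x-1).
\]
The right side is positive for $0<x<2\arctan\kappa$, and negative from
there to $2\pi$. Hence $e^{\eta t}\dot U$ first grows and then
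decreases. Within one period $U$ therefore rises to at most one
maximum, which is reached when $a<G$, and falls afterwards. For
$\eta=0$ we have $U=Gy/\omega^2$ with
\begin{equation}
\label{flight:eq}
y(x)=1-\cos x+\kappa(x-\sin x)-x^2/2 .
\end{equation}
For $\eta>0$, integrating twice gives
$U=Gy/\omega^2-\eta\int U\,dt\le Gy/\omega^2$ during the flight. Now
$y(2\pi)=2\pi(\kappa-\pi)$. Thus for $r<\sqrt{1+\pi^2}$ the ball lands
within one period, while $a<G$, and rests until the next take-off. By
condition (\ref{window:eq}) this applies to every $g_k$.

For $j<k$, the difference $Z:=U_j-U_k$ obeys
$\ddot Z+\eta\dot Z=a-g_j>0$ between the two take-offs, and
$\ddot Z+\eta\dot Z=g_k-g_j>0$ while both balls fly. So $Z$ increases
strictly until ball $k$ lands, and equals $U_j$ from then on. This
gives Eq.\ (\ref{gap:eq}). It also shows that the flights are nested.
At any time the flying blocks are $Q_1,\dots,Q_n$ for some $n\ge0$,
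and $U_1>\dots>U_n>0$.

Third, we check that Eq.\ (\ref{main:eq}), which we denote by $u^*$,
is a motion of the pile. Its level sets are among the $S_k$, so it is
admissible. It satisfies Eq.\ (\ref{motion:eq}) with $\xi_i=m_ic_i$,
where $c_i:=g_k$ in a flying block $Q_k$ and $c_i:=a(t)$ in a resting
one. A block rests only while $a\le g_k$. Equation (\ref{static:eq})
therefore yields
\begin{equation}
\label{bregman:eq}
J(u)-\sum_im_ic_iu_i\ge(g_{n+1}-a)\sum_{i\notin S_n}m_iu_i\ge0
\end{equation}
for all admissible $u$, where the middle term is absent if $n=K$. The
left side vanishes at $u=u^*$. This means that the vector $(m_ic_i)$
is a subgradient of the convex function $J$ at $u^*$. A subgradient of
a sum of polyhedral convex functions is a sum of subgradients of the
terms (Theorem 23.8 of \cite{roc70}). Hence $m_ic_i$ is indeed made up
of the weight and of forces which the individual contacts can exert in
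the configuration $u^*$.

When $Q_n$ lands, all grains outside $S_{n-1}$ have $u_i=0$ and
$\dot u_i\le0$, and their contacts with $S_{n-1}$ are open. Each of
them is linked to the floor by closed supporting contacts, so its
admissible velocities are non-negative. The closest admissible
velocities are then zero for these grains, and unchanged for those in
$S_{n-1}$. The impact thus stops $Q_n$ as a whole and disturbs no
other block, as $u^*$ requires.

Fourth, we show that there is no other motion with velocities of
bounded variation. This is not automatic for systems with impacts
\cite{bal00}, and we use the method of relative energy \cite{daf79}.
Let $u$ be any motion, and $t_0$ the last time up to which it agrees
with $u^*$. By the collision law, the outgoing velocities at $t_0$
agree as well. Let $n$ blocks fly in $u^*$ just after $t_0$, and
consider
\[
E:=\frac12\sum_im_i(\dot u_i-\dot u_i^*)^2+J(u)-\sum_im_ic_iu_i
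\]
which is non-negative and starts at zero. The reactions do no positive
work, so $dJ/dt\le\sum_i\xi_i\dot u_i$, with impacts included in the
sense of measures. Using Eq.\ (\ref{motion:eq}) for $u$ and $u^*$, and
dropping the non-positive drag term, we find
\begin{eqnarray}
\label{relative:eq}
\frac{dE}{dt}&\le&\sum_{k=1}^n(\dot U_k-\dot U_{k+1})
\Big[\sum_{i\in S_k}\xi_i-C(S_k)\Big]\nonumber\\
&&-\;\dot a\sum_{i\notin S_n}m_iu_i
\end{eqnarray}
with $U_{n+1}=0$. A square bracket is never positive, because $C(S_k)$
is the largest force that can hold $S_k$ down. It vanishes while all
contacts on the boundary of $S_k$ are stretched. By continuity this is
the case for some time after $t_0$, except for $k=n$ if $Q_n$ takes
off at $t_0$. But then $\dot U_n\ge0$. So the first line is
non-positive, which settles the case $n=K$.

For $n<K$, let $\theta:=t-t_0$ and let $\bar E$ be the supremum of $E$
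since $t_0$. The velocities outside $S_n$ are $O(\bar E^{1/2})$, so
Eq.\ (\ref{relative:eq}) gives $\bar E=O(\theta^2\bar E^{1/2})$, i.e.\
$E=O(\theta^4)$. On the other hand, Eq.\ (\ref{bregman:eq}) gives
\[
\frac{dE}{dt}\le\frac{|\dot a|}{g_{n+1}-a}\,E\le\frac{3E}{\theta}
\]
for small $\theta>0$, since $g_{n+1}-a$ has at most a double zero at
$t_0$. Hence $E/\theta^3$ starts at zero and cannot grow. Thus $E=0$,
and $u=u^*$ beyond $t_0$, which is a contradiction.

Condition (\ref{window:eq}) served only to keep the flights nested.
For $K=1$ it is not needed. The ball may then take off again at the
instant it lands, but at most once in each interval with $a\ge g_1$,
and the last two steps apply unchanged. This completes the proof.

{\it Dependence on water content:} Suppose that all $F_b$ and $T_b$
are fixed multiples of $F_{cap}=2\pi R\gamma f(W)$, where $\gamma$ is
the surface tension and $f$ accounts for roughness \cite{ger03}. Let
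all masses be fixed multiples of $m=4\pi\rho_gR^3/3$, with the density
$\rho_g$ of the bead material. The weight contributes the same
constant $g$ to every ratio in Eq.\ (\ref{cuts:eq}), and the rest
scales as $F_{cap}/m$. The blocks are therefore independent of $W$,
and
\begin{equation}
\label{factor:eq}
\Gamma_1=1+\frac{3\gamma f(W)}{2\rho_ggR^2}\,\chi
\end{equation}
where the number $\chi$ depends only on the network. Since $\Phi(0)=1$
(see below), $\Gamma_c\to\Gamma_1$ for $\nu\to0$. In this limit the
factorization is thus exact, however disordered the pile. A balance
across horizontal planes admits only slabs in Eq.\ (\ref{cuts:eq}) and
gives in general an upper bound on $\Gamma_1$.

At finite frequency the liquid also enters through
$s_c\propto RW^{1/3}$ \cite{lian93}. Equation (\ref{scaling:eq}) then
predicts a weak residual rise, $\Gamma_c-\Gamma_1\propto\nu W^{1/6}$
at small $\Lambda$, after $f$ has saturated.

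Remarkably, strengthening a bridge can {\it lower} $\Gamma_c$. Take
$\eta=0$, $\Phi<\sqrt{1+\pi^2}$, and a column of two equal beads with
equal $\ell_b$. Let the upper bridge have the force $F$ and the lower
one $F'\ge2F$. Then $g_1=g+F/m$, and $g_2=g+(F'-F)/m$ if $F'>2F$.
Equation (\ref{scaling:eq}) gives the same threshold for $F'=2F$,
where $K=1$, and for large $F'$, where the lower bead never lifts. For
$F'$ slightly above $2F$, however, the lower bead lands after the
upper one has passed its highest point. By Eq.\ (\ref{gap:eq}) both
offsets then stay below $\max U_1$, and $\Gamma_c$ is strictly larger.
The static strength alone does not determine the threshold.

{\it Dependence on the sample height:} We call a pile uniform if it
consists of $L$ identical layers of $N_1$ equal grains, as follows.
Each grain has $z$ supporting contacts of force $F$ with the layer or
floor below and, except at the top, $z$ with the layer above. The
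lateral contacts lie within the layers. The lateral force per grain
needed to lift a part of a layer is smallest for the whole layer,
where it is $T_w/N_1$ and is due to the wall \footnote{For a circular
layer treated as a continuum, this follows from the isoperimetric
inequality if the interior resists shear at least as strongly as the
wall.}.

Let $S$ have finite $C(S)$ and contain $n_l$ grains of layer $l$, with
$n_0=0$. Its boundary contains $z(n_l-n_{l-1})\ge0$ supporting
contacts below layer $l$. These add up to $zn_L\ge z|S|/L$, so that
\[
C(S)\ge\left(mg+\frac{zF}{L}+\frac{T_w}{N_1}\right)|S|
\]
with equality for the whole pile. Hence $K=1$. We introduce the base
area $B$, its perimeter $P$, the bulk density $\rho=mN_1L/BH$, the
tensile strength $\sigma=zFN_1/B$ and the wall resistance per area
$\tau=T_wL/PH$, and obtain
\begin{equation}
\label{height:eq}
\Gamma_1=1+\frac{\sigma}{\rho g}\left(\frac1H+\frac1{H_c}\right),
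\qquad H_c=\frac{\sigma B}{\tau P}.
\end{equation}
This is the height law fitted in Ref.\ \cite{ger03}, now with a value
for $H_c$. That the walls raise the lift-off threshold is known for
dry beds \cite{esh07}. Here it implies that $H_c$ is not a material
length, but equals $\sigma D/4\tau$ in a cylinder of diameter $D$. The
reported $H_c\approx4$~mm at $D=25$~mm would require
$\tau\approx1.6\,\sigma$. This may be an overestimate, since the
dynamic part of Eq.\ (\ref{scaling:eq}) also survives for
$H\to\infty$. Varying $D$ at low frequency would separate the two
effects.

{\it Dependence on the bead radius:} At fixed $W$, $f$, $H$ and $H_c$,
we have $\sigma\propto1/R$ and $\ell\propto R$. With $\Gamma_1=1+R_1/R$,
Eq.\ (\ref{scaling:eq}) becomes
\[
R\,(\Gamma_c-1)=R_1+(R+R_1)\,[\Phi(\Lambda)-1].
\]
Since $\Phi$ increases with $\Lambda$ and $\Lambda$ with $R$, the
right side is strictly increasing for every $\nu>0$. The local
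exponent $\beta$ in $\Gamma_c-1\propto R^{-\beta}$ is therefore $1$ in
the static limit and smaller than $1$ otherwise. A value below $1$, as
measured in Ref.\ \cite{ger03}, thus needs no size-dependent
clustering.

{\it Frequency dependence:} We now derive Eq.\ (\ref{phi:eq}). Under
the conditions stated there, only $Q_1$ moves, and the offset on its
boundary is $U_1$. We claim that for $\eta=0$ and any $\kappa$ the
greatest height ever reached is $(g_1/\omega^2)\max_{x>0}y(x)$.

Let $x_m$ be the first point at which $y$ attains this maximum. If
$x_m\le2\pi$, the ball rises monotonically until $x_m$. Otherwise we
use
\[
y(x)-y(x-2\pi)=2\pi(\kappa+\pi-x).
\]
This is non-negative at $x_m$, and hence positive for $2\pi\le x<x_m$.
In particular $y(2\pi)>0$, so $y>0$ on $(0,2\pi]$, and by induction up
to $x_m$. The first flight therefore reaches the maximum without
touching the floor. Any later flight starts at a phase
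$x_1\in[0,2\arctan\kappa)$ modulo $2\pi$, where $y$ and $y'$ are
non-negative. It follows the curve
\[
y(x)-y(x_1)-y'(x_1)(x-x_1)\le y(x)
\]
and goes no higher. This proves the claim, however irregular the later
bouncing may be.

Rupture thus occurs if and only if
$y(x)\ge\ell\omega^2/g_1=2\Lambda^2$ for some $x>0$. As $y$ is linear
and increasing in $\kappa$, solving for $\kappa$ gives Eq.\
(\ref{phi:eq}).

For $\kappa\le\pi$ the maximum lies at some $x=2\alpha<2\pi$. The
condition $y'=0$ reads
$\kappa=(\alpha-\sin\alpha\cos\alpha)/\sin^2\alpha$, and inserting
this gives $y=2(1-\alpha\cot\alpha)^2$. Throughout the range
(\ref{window:eq}) we therefore have the parametric form
\begin{equation}
\label{param:eq}
\Lambda=1-\alpha\cot\alpha,\qquad
\Phi=\frac{\sqrt{\Lambda^2+\alpha^2}}{\sin\alpha}.
\end{equation}
For $\kappa>\pi$ we write, with $\sin\varphi=1/r$ and
$\cos\varphi=\kappa/r$,
\[
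2y=(r+1)^2-(x-\kappa)^2-2r\,[1+\sin(x+\varphi)].
\]
The last term is never positive, and it vanishes at some $x$ within
$\pi$ of $\kappa$. Hence $4\Lambda^2\le(\Phi+1)^2\le4\Lambda^2+\pi^2$.
Together with the expansion of Eq.\ (\ref{param:eq}), this yields
\begin{equation}
\label{limits:eq}
\Phi=\left\{
\begin{array}{ll}
1+\frac23\Lambda+O(\Lambda^2), & \Lambda\to0,\\[1mm]
2\Lambda-1+O(1/\Lambda), & \Lambda\to\infty .
\end{array}\right.
\end{equation}
The threshold is linear in $\nu$ in both limits, and the slopes differ
by a factor of exactly three. The single function $\Phi$ connects the
force criterion $A\omega^2=g_1$ with the energy criterion
$(A\omega)^2/2=g_1\ell$.

This rules out Eq.\ (\ref{product:eq}) as an exact law of the model.
Consider two uniform piles which differ only in height, with static
thresholds $\Gamma_1\ne\Gamma_1'$. The product form requires
$(\Gamma_c-\Gamma_0)/(\Gamma_c'-\Gamma_0)$ to be independent of $\nu$.
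By Eq.\ (\ref{limits:eq}) this ratio tends to
$(\Gamma_1-\Gamma_0)/(\Gamma_1'-\Gamma_0)$ at low frequency and to
$\sqrt{\Gamma_1/\Gamma_1'}$ at high frequency. These differ, because
$(\Gamma_1-\Gamma_0)/\sqrt{\Gamma_1}$ increases strictly with
$\Gamma_1$. Instead of factorizing, data for all $W$, $H$, $R$ and
$\nu$ should collapse when $\Gamma_c/\Gamma_1$ is plotted against
$\Lambda$.

A nearly linear law was in fact reported in Ref.\ \cite{ger03} for all
non-spherical grains, whose rotation is hindered, with a slope that
grows with $W$. For cubes of size $300~\mu$m at $W=0.3\%$, the
threshold rose from about $2$ at $50$~Hz to about $8$ at $333$~Hz.
Equation (\ref{scaling:eq}) matches these values for
$\Gamma_1\approx1.5$ and $\ell\approx70~\mu$m. With three bridges per
grain and a packing fraction of $0.6$, the cube root of the bridge
volume is about $35~\mu$m. Two points do not test a law with two
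parameters, but $\ell$ has the expected size.

Air drag makes the curve concave at low frequency. One integration of
the flight equation gives $\dot U+\eta U=g_1y'(x)/\omega$. For small
$\kappa$, $y'\simeq\kappa x^2/2-x^3/6$ has the maximum $2\kappa^3/3$
and varies on the time scale $\kappa/\omega$. If this is long compared
with $1/\eta$, then $\max U\simeq2g_1\kappa^3/3\eta\omega$. Equating
this to $\ell$, we get
\[
\frac{\Gamma_c}{\Gamma_1}-1\simeq\frac12
\left(\frac{3\eta\omega\ell}{2g_1}\right)^{2/3}
\qquad(\omega\to0)
\]
where $\kappa\propto\omega^{1/3}$ confirms the separation of time
scales.

{\it Sideways motion:} The function $\Phi$ is not tied to vertical
motion. Let $u$ now collect small three-dimensional displacements of
frictionless spheres, with $\eta=0$. The gaps $s_b(u)\ge0$ are linear
in $u$ and define a polyhedral cone, on which
\[
J(u)=g\langle e,u\rangle+\sum_bF_{cap}\,s_b(u).
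\]
Here $e$ is the uniform upward translation and
$\langle\cdot,\cdot\rangle$ the mass-weighted scalar product. We
assume that the dry pile is in equilibrium, i.e.\
$\langle e,u\rangle\ge0$ on the cone, and that every $u\ne0$ changes
some gap. In the spirit of static limit analysis \cite{roux00}, we set
$g_1:=\min J(u)/\langle e,u\rangle$. This again has the factorized
form (\ref{factor:eq}). The uniqueness argument above, with
$\langle e,u\rangle$ in place of $\sum m_iu_i$, shows that nothing
moves before $a$ exceeds $g_1$.

Suppose that the minimum is attained on a single ray $\psi$,
normalized by $\langle\psi,\psi\rangle=\langle e,\psi\rangle$. The
cone is spanned by finitely many rays, so there is a $\delta>0$ with
$J(u)-g_1\langle e,u\rangle\ge\delta\,d(u)$, where $d$ is the distance
from the line through $\psi$. The motion $u^*=U(t;g_1)\psi$ needs the
force per mass
\[
c=g_1e+(a-g_1)(e-\psi).
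\]
For $\Gamma$ close to $\Gamma_1$ we have
$|a-g_1|\,\|e-\psi\|\le\delta/2$ during the whole flight. Since
$e-\psi$ is orthogonal to $\psi$, it follows that
$J(u)-\langle c,u\rangle\ge\delta\,d(u)/2$, with equality at $u^*$. So
$u^*$ is a motion, as in the third step. In Eq.\ (\ref{relative:eq})
the first line becomes $\dot U$ times a bracket with the same
properties as before. The second becomes
$-\dot a\langle e-\psi,u\rangle\le\mbox{const}\times E$. By Gronwall's
inequality $u^*$ is the only motion up to the first landing. With
$\ell=s_c/\max_bs_b(\psi)$ we conclude that
\[
\Gamma_1\le\Gamma_c\le\Gamma_1\Phi(\Lambda)
\]
at sufficiently low frequency, the upper bound being the exact
threshold for rupture in the first flight. This is weaker than Eq.\
(\ref{main:eq}). The frequency range now depends on the packing, and
the landing may excite other modes.

It should be kept in mind that we have calculated the first rupture of
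a bridge, whereas experiments record visible motion. The model also
omits rolling, elasticity and rebound, and it does not describe the
surface melting found in Ref.\ \cite{roe11}. It does not yield the
logarithmic frequency law or the flat plateau in $W$ reported for
glass beads \cite{ger03}. It would be interesting to know whether
these appear once the grains may roll, and whether any trace of the
blocks survives in that case.

\end{document}
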